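\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\holim}{holim}

\newcommand{\hpimot}{\hat{\pi}^{\R}}
\newcommand{\hpieq}{\hat{\pi}^{\Z/2}}
\newcommand{\Amot}{\mathcal{A}_{\R}}
\newcommand{\Mmot}{\M^{\R}_2}
\newcommand{\Meq}{\M^{\Z/2}_2}
\newcommand{\hD}{\widehat{D}}

\begin{document}

\title[A short comparison of stable stems]
{A short comparison of $\R$-motivic and $\Z/2$-equivariant stable stems}
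\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with no $\Ext$ groups or spectral sequences, of the
theorem of Dugger and Isaksen that the realization map
$\hpimot_{s,w} \ra \hpieq_{s,w}$ of 2-completed stable stems is an
isomorphism when $s \geq 3w-5$ or $s \leq -1$.  With one classical $\Ext$
calculation added, the method also gives the sharp range of Belmont,
Guillou, and Isaksen.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits \cite{DI17}, where Dugger and Isaksen showed that the
$\R$-motivic and $\Z/2$-equivariant stable stems agree in a range.  We
deduce their theorem directly from the homology of a point and the additive
structure of the motivic Steenrod algebra.

Complex conjugation acts on the complex points of a real variety, and this
gives a realization functor $\Real$ from $\R$-motivic spectra to genuine
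$\Z/2$-spectra \cite[Section 3.3]{MV99}.  Our subject is the resulting map
\begin{equation}
\label{eq:compare}
\hpimot_{s,w} \ra \hpieq_{s,w}
\end{equation}
between the homotopy groups of the 2-completed sphere spectra.

\subsection{Motivic and equivariant homotopy groups}

In both settings we write
$S^{s,w} = (S^{1,0})^{\wedge (s-w)} \wedge (S^{1,1})^{\wedge w}$ and
$\pi_{s,w}X = [S^{s,w},X]$, and we call $s$ the stem and $w$ the weight.
Here $S^{1,0}$ is the ordinary circle.  The motivic sphere $S^{1,1}$ is
$\mathbb{A}^1 - 0$, and the equivariant one is the sphere of the sign
representation.  Low-dimensional calculations can be found in \cite{AI82}
for the equivariant groups and in \cite{DI17a} for the motivic groups.

\subsection{The comparison}

We will prove the following result.

\begin{thm}[Dugger--Isaksen]
\label{th:main}
If $s \geq 3w-5$ or $s \leq -1$, then the map \eqref{eq:compare} is an
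isomorphism.
\end{thm}

The proof in \cite{DI17} starts from the motivic and equivariant dual
Steenrod algebras as Hopf algebroids.  It compares their cobar complexes,
then their $\Ext$ groups, and then each page of the two Adams spectral
sequences.  The passage to $E_\infty$ uses a finiteness lemma, which rests on
the $\rho$-Bockstein spectral sequence, a $\C$-motivic vanishing plane, and
the motivic May spectral sequence.  The stem $s=-1$ needs further arguments,
once for cobar differentials and once for Adams differentials.  Heller and
Ormsby \cite{HO18} follow the same route at odd primes.

Belmont, Guillou, and Isaksen \cite{BGI21} enlarged the first range to
$s \geq 2w-4$, with the exception of $(s,w)=(0,2)$.  They obtain a better
comparison of $\Ext$ groups from the $\C$-motivic cofiber of $\tau$ and from
differentials in an equivariant $\rho$-Bockstein spectral sequence.  Then they
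too compare Adams spectral sequences page by page.

Our approach is to pass to the cofiber of realization \emph{before} taking
homotopy groups.  In each weight $w$, this cofiber is an exact functor $D_w$
from motivic spectra to ordinary spectra, and the theorem becomes a vanishing
statement.  Vanishing in a range of degrees is preserved by wedges and by
extensions, whatever the attaching maps are, so differentials never enter.
Vanishing above a given degree is also preserved by homotopy limits, so we
need no finiteness lemma.  The range $s \leq -1$ comes almost for free: the
cofiber is contractible in weights $w \leq 1$, and in higher weights both
groups are zero.  We use neither the calculation of the equivariant Steenrod
algebra nor the coproduct of the motivic one.

The elementary degree count that produces the slope $3$ is due to Dugger and
Isaksen \cite[Section 2]{DI17}, and we reprove it below.  What we replace is
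the rest of their argument.  Studying realization through the layers of a
tower is also an established idea; see Levine \cite{Levine14} for the slice
tower and Heller and Ormsby \cite{HO16} for the Adams tower.

Sections \ref{sctn:EM}--\ref{sctn:homotopy} contain the whole proof of
Theorem \ref{th:main}.  Section \ref{sctn:sharp} is a supplement.  It recovers
the range of \cite{BGI21} from the same cofiber, without computing any
differentials.

\subsection{Notation}

\begin{itemize}
\item
$H$ is the $\R$-motivic Eilenberg-MacLane spectrum with $\F_2$ coefficients.
\item
$H^{\Z/2}$ is the Eilenberg-MacLane spectrum of the constant Mackey functor
$\F_2$.
\item
$\Mmot = \pi_{*,*}H$ and $\Meq = \pi_{*,*}H^{\Z/2}$.
\item
$\Amot = \pi_{*,*}(H \wedge H)$ is the dual motivic Steenrod algebra, graded
by internal degree $t$ and weight $w$.
\item
$F(X,Y)$ is the ordinary spectrum of maps between two motivic spectra, or of
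equivariant maps between two $\Z/2$-spectra.  Thus
$\pi_s F(S^{0,w},X) = \pi_{s,w}X$.
\end{itemize}
We work in stable $\infty$-categories, so cofibers are functorial.

\section{Eilenberg-MacLane spectra and the motivic Steenrod algebra}
\label{sctn:EM}

We recall three standard facts, which also underlie the earlier proofs.

First, $\Real$ is symmetric monoidal, preserves homotopy colimits, and takes
$S^{s,w}$ to $S^{s,w}$ \cite[Section 4.4]{HO16}.  It takes $H$ to $H^{\Z/2}$
\cite[Theorem 4.17]{HO16}.

Second, $\Mmot = \F_2[\tau,\rho]$, with $\tau$ in bidegree $(0,-1)$ and $\rho$
in bidegree $(-1,-1)$ \cite{Voevodsky03b}, while
$\Meq = \F_2[\tau,\rho] \oplus N$ \cite[Proposition 6.2]{HK01}.  The
``negative cone'' $N$ is given additively by
\begin{equation}
\label{eq:N}
N_{s,w} =
\begin{cases}
\F_2 & \text{if } 0 \leq s \leq w-2, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The ring map $\Mmot \ra \Meq$ induced by realization is the inclusion of the
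first summand.  Indeed, $\rho$ comes from $S^{0,0} \ra S^{1,1}$ in both
settings, and $\tau$ cannot realize to zero because its Bockstein is $\rho$.

Third, there is a splitting
\begin{equation}
\label{eq:split}
H \wedge H \simeq \bigvee_m \Sigma^{|m|} H
\end{equation}
\cite{Voevodsky10}, \cite[Theorem 1.1 and Section 5]{HKO17}.  Here $m$ runs
over the monomials in $\tau_0, \tau_1, \ldots$ and $\xi_1, \xi_2, \ldots$ in
which each $\tau_i$ occurs at most once, and the bidegrees are
\[
|\tau_i| = (2^{i+1}-1,\, 2^i-1), \qquad |\xi_i| = (2^{i+1}-2,\, 2^i-1).
\]
The unit $H \wedge S^{0,0} \ra H \wedge H$ is the inclusion of the summand
$m=1$.

Let $I$ be the fiber of the unit $S^{0,0} \ra H$.

\begin{lemma}
\label{lem:layers}
For each $n \geq 0$, the spectrum $H \wedge I^{\wedge n}$ is a wedge of
spectra $\Sigma^{a,b}H$ with $0 \leq b \leq a \leq 3b$.
\end{lemma}

\begin{proof}
The bidegree $(t,w)$ of every generator $\tau_i$ or $\xi_i$ satisfies
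$0 \leq w \leq t-1$.  It also satisfies $t \leq 3w$, except for $\tau_0$,
which has bidegree $(1,0)$ and occurs at most once in a monomial.  So every
monomial $m \neq 1$ has $0 \leq w \leq t-1 \leq 3w$.  By \eqref{eq:split},
$H \wedge I$ is the wedge of the corresponding spectra $\Sigma^{t-1,w}H$.
This is the case $n=1$.  The inequalities are closed under addition of
bidegrees, so the general case follows by repeatedly smashing with $I$.
\end{proof}

\section{Adams towers and the cofiber of realization}
\label{sctn:cofiber}

For a motivic spectrum $X$ and an integer $w$, define an ordinary spectrum
$D_w X$ by the cofiber sequence
\[
F(S^{0,w},X) \xrightarrow{\ \Real\ } F(S^{0,w},\Real X)
\longrightarrow D_w X.
\]
The functor $D_w$ preserves cofiber sequences.  It preserves wedges because
$\Real$ does and spheres are compact in both categories.  Since $\Real$ is
monoidal, we have $D_w \Sigma^{a,b}X \simeq \Sigma^a D_{w-b}X$.  Finally,
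$\Mmot \ra \Meq$ is injective with cokernel $N$, so
\begin{equation}
\label{eq:DH}
\pi_s D_w \Sigma^{a,b}H \cong N_{s-a,\,w-b}.
\end{equation}

Let $T_n$ be the cofiber of $I^{\wedge n} \ra S^{0,0}$.  These spectra form
the motivic Adams tower.  We have $T_0 = 0$, and there are cofiber sequences
\begin{equation}
\label{eq:tower}
H \wedge I^{\wedge n} \ra T_{n+1} \ra T_n.
\end{equation}

\begin{prop}
\label{prop:vanish}
For every $n$, the group $\pi_s D_w T_n$ is zero unless
$0 \leq s \leq 3w-6$.
\end{prop}

\begin{proof}
By \eqref{eq:tower} and Lemma \ref{lem:layers}, it is enough to prove this
with $T_n$ replaced by $\Sigma^{a,b}H$, where $0 \leq a \leq 3b$.  If
$\pi_s D_w \Sigma^{a,b}H$ is non-zero, then $0 \leq s-a \leq w-b-2$ by
\eqref{eq:N} and \eqref{eq:DH}.  Hence
\[
0 \leq s \leq a + (w-b-2) \leq 3b + 3(w-b-2) = 3w-6. \qedhere
\]
\end{proof}

\section{Homotopy groups}
\label{sctn:homotopy}

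Since $\Real$ is exact and monoidal and takes $H$ to $H^{\Z/2}$, the spectra
$\Real T_n$ form the equivariant Adams tower.  The limits of the two towers
compute the homotopy groups of the 2-completed spheres:
\[
\hpimot_{s,w} = \pi_{s,w} \holim_n T_n, \qquad
\hpieq_{s,w} = \pi_{s,w} \holim_n \Real T_n.
\]
More precisely, in each setting the map from $S^{0,0}$ to the limit becomes a
2-completion after applying $F(S^{0,w},-)$.  These are the usual convergence
theorems, on which \cite{DI17} also relies; see \cite[Theorem 1]{HKO11} for the
motivic case, and \cite[Corollary 6.47]{HK01} or \cite[Theorem 2.10]{HO16} for
the equivariant case.

By naturality of 2-completion, \eqref{eq:compare} is induced by the limit of
the maps $F(S^{0,w},T_n) \ra F(S^{0,w},\Real T_n)$.  Homotopy limits of spectra
preserve cofiber sequences, so the cofiber of this limit is
$\hD_w = \holim_n D_w T_n$.  We obtain an exact sequence
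\begin{equation}
\label{eq:les}
\pi_{s+1}\hD_w \ra \hpimot_{s,w} \ra \hpieq_{s,w} \ra \pi_s \hD_w,
\end{equation}
together with the Milnor sequence
\begin{equation}
\label{eq:milnor}
0 \ra {\lim_n}^1\, \pi_{s+1} D_w T_n \ra \pi_s \hD_w
\ra \lim_n \pi_s D_w T_n \ra 0.
\end{equation}
Theorem \ref{th:main} is contained in the next two results.

\begin{thm}
\label{thm:pi}
The map \eqref{eq:compare} is:
\begin{itemize}
\item
an isomorphism if $s \geq 3w-5$ or $w \leq 1$.
\item
an injection if $s = 3w-6$.
\end{itemize}
\end{thm}

\begin{proof}
If $s \geq 3w-5$ or $w \leq 1$, then both outer terms of \eqref{eq:milnor}
vanish by Proposition \ref{prop:vanish}, so $\pi_s \hD_w = 0$.  Now apply
\eqref{eq:les}.
\end{proof}

\begin{thm}
\label{thm:pi2}
If $s \leq -1$, then the map \eqref{eq:compare} is an isomorphism.
\end{thm}

\begin{proof}
By Theorem \ref{thm:pi} we may assume that $w \geq 2$.  We show that both
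groups are then zero.

The ring $\Mmot$ vanishes in bidegrees $(k,w)$ with $k < w$, and so does
$\pi_{*,*}\Sigma^{a,b}H$ when $a \geq b$.  Lemma \ref{lem:layers} and
\eqref{eq:tower} give $\pi_{k,w}T_n = 0$ for $k<w$.  This applies to $k=s$ and
$k=s+1$, so $\hpimot_{s,w} = 0$ by the Milnor sequence for $\holim_n T_n$.

For $w \geq 0$, the equivariant sphere $S^{k,w}$ is built from finitely many
fixed and free cells of dimension at most $k$.  The equivariant sphere spectrum
is connective, so $Y = F(S^{0,w},S^{0,0})$ has no negative homotopy groups.
The group $\hpieq_{s,w} = \pi_s (Y^{\wedge}_2)$ is an extension of
$\Hom(\Z/2^\infty,\pi_{s-1}Y)$ by $\Ext^1_{\Z}(\Z/2^\infty,\pi_s Y)$, so it is
zero as well.
\end{proof}

\section{The sharp range}
\label{sctn:sharp}

So far we have ignored the attaching maps in the Adams tower.  A small amount
of information about them gives the theorem of \cite{BGI21}, where the range is
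also shown to be sharp.  We grade $\Ext$ groups by $(s,f,w)$, where $f$ is the
homological degree and $s = t-f$.

Let $U$ be the right adjoint of $\Real$, and let $Q$ be the cofiber of the unit
$S^{0,0} \ra US^{0,0}$.  For any $X$, the unit factors naturally as
$X \ra X \wedge US^{0,0} \ra U \Real X$.  The second map induces
\[
F(S^{0,w}, X \wedge US^{0,0}) \ra F(S^{0,w},\Real X).
\]
This is an equivalence when $X$ is a sphere, because spheres are invertible.
Both sides preserve wedges and cofiber sequences, so it is an equivalence for
all cellular $X$.  Thus $D_w X \simeq F(S^{0,w}, X \wedge Q)$ for cellular $X$.
The spectrum $H$ is cellular \cite[Proposition 8.1]{Hoyois15}, and therefore so
is each $T_n$.  It follows that
\[
H_{*,*}Q \cong N, \qquad
\pi_s \hD_w \cong \pi_{s,w} \holim_n (T_n \wedge Q).
\]
In particular, $N$ is an $\Amot$-comodule.  The groups
$\pi_{*,*}(H \wedge I^{\wedge f} \wedge Q)$, with the first Adams differential
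$d_1$, form its cobar complex, whose cohomology is $\Ext_{\Amot}(\Mmot,N)$.
The $\Ext$ groups of the negative cone were studied in \cite{GHIR20} and
\cite{BGI21}.  We will need nothing about $N$ beyond \eqref{eq:N}.

The ideal $(\tau,\rho)$ is invariant, and $B = \Amot/(\tau,\rho)$ is the Hopf
algebra
\[
B = \F_2[\xi_1,\xi_2,\ldots] \otimes \Lambda(\tau_0,\tau_1,\ldots),
\]
with $\xi_0 = 1$ and coproduct
\[
\Delta \xi_k = \sum_{i=0}^k \xi_{k-i}^{2^i} \otimes \xi_i, \qquad
\Delta \tau_k = \tau_k \otimes 1 + \sum_{i=0}^k \xi_{k-i}^{2^i} \otimes \tau_i
\]
\cite[Section 12]{Voevodsky03a}.  The next lemma is a classical fact about the
input to the algebraic Novikov spectral sequence.  It plays the same role in
\cite[Lemma 2.1]{BGI21}, and we include a proof.

\begin{lemma}
\label{lem:B}
The group $\Ext_B(\F_2,\F_2)$ is zero in degree $(s,f,w)$ unless $s < 2w$ or
$(s,w) = (0,0)$.
\end{lemma}

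\begin{proof}
The Hopf subalgebra $P = \F_2[\xi_1,\xi_2,\ldots]$ has as its quotient the
exterior algebra on primitive classes $\tau_k$.  The Cartan-Eilenberg spectral
sequence \cite[Theorem A1.3.14]{Ravenel86} of this extension has the form
\[
\Ext_P(\F_2, \F_2[q_0,q_1,\ldots]) \Rightarrow \Ext_B(\F_2,\F_2),
\]
where $q_k = [\tau_k]$ and the coaction is the ring map
$q_k \mapsto \sum_i \xi_{k-i}^{2^i} \otimes q_i$.  Each $q_k$ has $s = 2w$, and
each element of $P$ has $t = 2w$.  So a class in $\Ext^j_P$ has $s = 2w-j$, and
only $j=0$ remains to be considered.

Let $g(q_0,q_1,\ldots)$ be a primitive.  Applying the coaction and then setting
$q_1 = q_2 = \cdots = 0$ gives
\[
g(q_0, \xi_1 q_0, \xi_2 q_0, \ldots) = g(q_0,0,0,\ldots).
\]
The elements $q_0, \xi_1 q_0, \xi_2 q_0, \ldots$ are algebraically independent.
Hence $g$ is a polynomial in $q_0$, which has $(s,w) = (0,0)$.
\end{proof}

\begin{prop}
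\label{prop:ExtN}
If $s \geq 2w-4$ and $(s,w) \neq (0,2)$, then $\Ext_{\Amot}(\Mmot,N)$ is zero in
degree $(s,f,w)$ for all $f$.
\end{prop}

\begin{proof}
Call $a+b$ the total degree of an element of bidegree $(a,b)$.  Then $\tau$ and
$\rho$ have negative total degree.  As a left or right $\Mmot$-module, $\Amot$
is free on $1$ and elements of positive total degree.  So the part $N_{\leq k}$
of $N$ in total degrees at most $k$ is a subcomodule, and
$N_{\leq k}/N_{\leq k-1}$ is a sum of trivial comodules $\Sigma^{a,b}\F_2$ with
$0 \leq a \leq b-2$.  Here $\F_2 = \Mmot/(\tau,\rho)$, and its cobar complex is
that of $B$.

This filtration of $N$ starts at zero and is exhaustive, and the cobar
construction is exact and commutes with unions.  Therefore a non-zero class in
$\Ext_{\Amot}(\Mmot,N)$ has $(s,w) = (a,b)+(s',w')$, where
$0 \leq a \leq b-2$ and $(s',w')$ is allowed by Lemma \ref{lem:B}.  We have
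$2b-a \geq 4$, with equality only at $(a,b) = (0,2)$.  We also have
$2w'-s' \geq 0$, with equality only at $(s',w') = (0,0)$.  Thus $2w-s \geq 5$ or
$(s,w) = (0,2)$.
\end{proof}

\begin{thm}[Belmont--Guillou--Isaksen]
\label{thm:sharp}
The map \eqref{eq:compare} is:
\begin{itemize}
\item
an isomorphism if $s \geq 2w-4$ and $(s,w) \neq (0,2)$.
\item
an injection if $s = 2w-5$.
\end{itemize}
\end{thm}

\begin{proof}
Let $s \geq 2w-4$ and $(s,w) \neq (0,2)$.  We claim that all maps in the tower of
groups $\pi_{s,w}(T_n \wedge Q)$ are zero.  Take $x$ in
$\pi_{s,w}(T_{n+1} \wedge Q)$, and write $x_f$ for its image in
$\pi_{s,w}(T_f \wedge Q)$.  Certainly $x_0 = 0$.  If $x_f = 0$ and $f<n$, then
$x_{f+1}$ is the image of a class $y$ in
$\pi_{s,w}(H \wedge I^{\wedge f} \wedge Q)$.  Since $x_{f+1}$ lifts to
$x_{f+2}$, we have $d_1 y = 0$.  By Proposition \ref{prop:ExtN}, $y$ is a
$d_1$-boundary.  In particular it comes from $\pi_{s+1,w}(T_f \wedge Q)$, so
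$x_{f+1} = 0$.  By induction $x_n = 0$, as claimed.

The claim also applies to $(s+1,w)$, so \eqref{eq:milnor} gives
$\pi_s \hD_w = 0$.  Both assertions now follow from \eqref{eq:les}, except for
injectivity at $(s,w) = (-1,2)$.  That case is part of Theorem \ref{thm:pi2}.
\end{proof}

\end{document}
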